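\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The exact modulus of continuity for stable-like operators]{Stable-like operators related to Bernstein functions: the exact modulus of continuity for the martingale problem}
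\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlocal operators with jump kernel $a(t,x,y)j(y)$, where $j$ is the L\'evy density of a subordinate Brownian motion satisfying weak scaling. The coefficient $a$ is bounded between positive constants, measurable in $(t,y)$, and has modulus of continuity $\omega$ in $x$. We prove that the martingale problem is well posed for all such coefficients if and only if
\[
\liminf_{r\downarrow0}\frac1{\log(1/\omega(r))}\int_r^1\omega(s)^2\,\frac{\mathrm ds}s=0 .
\]
In particular, $\omega(r)=o(|\log r|^{-1/2})$ is sufficient and $\omega(r)=O(|\log r|^{-1/2})$ is not. Hence continuity of the coefficient does not imply uniqueness, which answers a question of Bass and Tang. Both directions are new for kernels comparable to that of the fractional Laplacian.

We also prove weighted boundedness and maximal regularity under the square-Dini condition. That condition is necessary for boundedness and for Krylov-type estimates, so uniqueness persists beyond the range of the $L_p$ theory.
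\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Motivation and goals}

A jump process whose intensity depends on time and position is described by an operator
\begin{equation}\label{eq:op}
\cL^a_tu(x)=\int_{\R^d}\bigl(u(x+y)-u(x)-\chi(y)\,y\cdot\nabla u(x)\bigr)a(t,x,y)j(y)\dd y .
\end{equation}
A basic question is whether the operator determines the process. For nondegenerate diffusions, Stroock and Varadhan \cite{SV} proved that it does when the coefficients are continuous. When $j$ is the L\'evy density of a subordinate Brownian motion, Choi, Kang, and Park \cite{CKP} recently proved well-posedness of the martingale problem for coefficients that are H\"older continuous in $x$. They derived it from weighted boundedness and maximal regularity theorems for \eqref{eq:op}, under the same hypothesis.

Our goal is to find exactly how much continuity is needed. The results are as follows.

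\begin{enumerate}[1.]
\item We give a \emph{necessary and sufficient condition} on the modulus of continuity for well-posedness of the martingale problem.
\item When the condition fails, we construct a jointly uniformly continuous coefficient for which \emph{uniqueness fails from every starting point}. This works in every dimension and for every order.
\item We extend the \emph{weighted estimates} of \cite{CKP} to square-Dini coefficients, and show that boundedness and Krylov-type estimates fail beyond that class.
\end{enumerate}

\subsection{Setting}

\subsubsection*{Bernstein functions}
The following assumption is in force throughout.

\begin{assumption}\label{asm}
$\phi$ is a Bernstein function, and there are $0<\delta_0\le\delta_1<1$ and $c_0,c_1>0$ such that
\[
c_0(R/r)^{\delta_0}\le\phi(R)/\phi(r)\le c_1(R/r)^{\delta_1},\qquad 0<r\le R<\infty .
\]
\end{assumption}

Let $\phi(\Delta)$ be the operator with symbol $-\phi(|\xi|^2)$, and let $j$ be its jump density. The function $j$ is radial and continuous off the origin, and
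\begin{equation}\label{eq:j}
C^{-1}\frac{\phi(|y|^{-2})}{|y|^d}\le j(y)\le C\frac{\phi(|y|^{-2})}{|y|^d},\qquad |s^n\phi^{(n)}(s)|\le C(n)\phi(s);
\end{equation}
see \cite[Section 1.2]{CKP}. Unless stated otherwise, $C$ depends only on $d,c_0,c_1,\delta_0,\delta_1$. We put $\lambda_k:=\phi(4^k)$.

\subsubsection*{Coefficients}
In \eqref{eq:op} we take $\chi=0$ if $\delta_1<1/2$ and $\chi=1$ if $\delta_0>1/2$. In the remaining \emph{critical regime} we take $\chi=\mathbf 1_{\{|y|\le1\}}$. A bounded Borel function $a(t,x,y)$ is called \emph{admissible} if, in the critical regime,
\[
\int_{r<|y|<R}y\,a(t,x,y)j(y)\dd y=0\qquad\text{for all }t,\ x,\text{ and }0<r<R .
\]
Nothing further is required in the other two regimes. Bounded functions that are even in $y$ are admissible, and $\cL^1=\phi(\Delta)$.

\begin{defn}
A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. We say that $a$ has modulus $\omega$ if
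\[
|a(t,x,y)-a(t,x',y)|\le\omega(|x-x'|)\qquad\text{for all }t,x,x',y .
\]
Let $\cA(\omega,a_0,a_1)$ be the set of admissible $a$ with modulus $\omega$ and $a_0\le a\le a_1$. Let $\cA(\omega)$ be the union of these sets over $0<a_0\le a_1<\infty$. Finally, set
\[
\Theta(\omega):=\liminf_{r\downarrow0}\frac1{\log(1/\omega(r))}\int_r^1\omega(s)^2\frac{\mathrm ds}s,
\qquad
[\omega]:=\Bigl(\int_0^1\omega(s)^2\frac{\mathrm ds}s\Bigr)^{1/2}.
\]
\end{defn}

Concavity costs little, since an optimal modulus of continuity is within a factor two of a concave one. Note that $\Theta(M\omega)=M^2\Theta(\omega)$ for $M>0$.

\subsection{Well-posedness of the martingale problem}

\begin{defn}
Let $\mathcal X$ be the canonical process on $\mathbb D([s,\infty);\R^d)$. A probability measure $\bP$ \emph{solves the martingale problem for $\cL^a$ from $(s,x)$} if $\bP(\mathcal X_s=x)=1$ and
\[
f(\mathcal X_t)-\int_s^t\cL^a_rf(\mathcal X_r)\dd r
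\]
is a martingale for every $f\in C_b^2(\R^d)$. The problem is \emph{well posed} if there is exactly one solution from every $(s,x)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\omega$ be a modulus. The martingale problem is well posed for every $a\in\cA(\omega)$ if and only if $\Theta(\omega)=0$.

More precisely, there are $\kappa_0,\kappa_1\in(0,\infty)$, depending only on $d,c_0,c_1,\delta_0,\delta_1$, with the following properties.
\begin{enumerate}[(i)]
\item If $a\in\cA(\omega,a_0,a_1)$ and $\Theta(\omega)<\kappa_0a_0^2$, then the martingale problem is well posed. Its solutions form a time-inhomogeneous strong Markov family.
\item If $\Theta(\omega)>\kappa_1$ and $0<\eta\le1/2$, then there is $a\in\cA(\omega,1-\eta,1+\eta)$ for which the martingale problem has at least two solutions from every $(s,x)$. This coefficient is independent of $t$, radial in $y$, and uniformly continuous on $\R^d\times\R^d$.
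\end{enumerate}
\end{thm}

The equivalence follows from (i) and (ii). Indeed, if $\Theta(\omega)>0$, apply (ii) to $M\omega$ with $M$ large. Dividing the resulting coefficient by $M$ only changes the time scale.

\begin{example}\label{ex}
(i) If $[\omega]<\infty$, then $\Theta(\omega)=0$. This covers H\"older, Dini, and square-Dini moduli.

(ii) Suppose that $\omega(r)=o(|\log r|^{-1/2})$. Then $\int_r^1\omega(s)^2\,\mathrm ds/s=o(\log|\log r|)$, while $\log(1/\omega(r))\ge\frac12\log|\log r|$ for small $r$. Hence $\Theta(\omega)=0$. The modulus equal to $(|\log r|\log|\log r|)^{-1/2}$ near $0$ is of this kind, and it is not square-Dini.

(iii) If $\omega(r)=M|\log r|^{-1/2}$ near $0$, then $\Theta(\omega)=2M^2$. Thus in $\cA(\omega,\frac12,\frac32)$ uniqueness always holds for small $M$ and can fail for large $M$. We do not determine the critical value of $M$.
\end{example}

For $j(y)=|y|^{-d-\alpha}$, uniqueness was proved under H\"older continuity by Mikulevi\v cius and Pragarauskas \cite{MP14}, and under a Dini condition by Jin \cite{Jin}. Bass and Tang \cite{BT} used a hypothesis of another type: for some $\eta>0$, the function $a(x,y)(1+\log^+(1/|y|))^{1+\eta}$ is continuous in $x$, uniformly for bounded $y$. They left open whether the logarithmic factor can be removed. Theorem \ref{thm:main}(ii) shows that it cannot, for any $d\ge1$ and $\alpha\in(0,2)$. For general $\phi$, part (i) replaces the H\"older assumption in \cite[Theorem 1.20(i),(ii)]{CKP} by the optimal one.

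We prove (i) without any regularity theory. We observe two solutions through noise of size $2^{-k}$ and measure how well they can be told apart. A discrepancy of size $\omega(r)$ created at scale $r$ is then amplified essentially by at most $\exp(Ca_0^{-2}\int_r^1\omega(s)^2\,\mathrm ds/s)$ on its way to scale one. The example in (ii) realizes amplification of this order with Riesz products.

Both arguments are guided by an analogy with $g$-measures. Johansson and \"Oberg \cite{JO} proved uniqueness of $g$-measures under square summable variations. Variations of order $o(n^{-1/2})$ are treated in \cite{JOP}; see also \cite{Hulse}. The idea of letting blocks of distant digits transmit a bias is due to Bramson and Kalikow \cite{BK} and to Berger, Hoffman, and Sidoravicius \cite{BHS}. Estimates for the ratio of two solutions are a known tool for local Fokker--Planck equations; see \cite{BRS}. No result of these papers is used below.

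\subsection{Weighted estimates and the square-Dini condition}

Let $1<p,q<\infty$, and let $w_1\in A_p(\R^d)$ and $w_2\in A_q(\R)$ be Muckenhoupt weights. As in \cite{CKP}, $H^{\phi,2}_p(w_1)$ is the completion of $\mathcal S(\R^d)$ in the norm $\|(1-\phi(\Delta))u\|_{L_p(w_1)}$. For $0<T<\infty$, put $\mathbb L(T):=L_q((0,T),w_2\dd t;L_p(w_1))$. Let $\mathbb H(T)$ be the space of $u$ with $u(0)=0$ and
\[
\|u\|_{\mathbb H(T)}:=\|\partial_tu\|_{\mathbb L(T)}+\|(1-\phi(\Delta))u\|_{\mathbb L(T)}<\infty .
\]

\begin{thm}\label{thm:sq}
Let $\omega$ be a modulus.
\begin{enumerate}[(i)]
\item If $[\omega]<\infty$ and $a=a(x,y)$ is admissible, possibly complex-valued, with modulus $\omega$, then
\[
\|\cL^au\|_{L_p(w_1)}\le C\bigl(\|a\|_{L_\infty}+[\omega]\bigr)\|u\|_{H^{\phi,2}_p(w_1)} .
\]
Here $C$ also depends on $p$, $[w_1]_{A_p}$, and $\phi(1)$.
\item If $[\omega]<\infty$ and $a\in\cA(\omega,a_0,a_1)$, then $\partial_t-\cL^a_t:\mathbb H(T)\to\mathbb L(T)$ is an isomorphism. The norm of its inverse has a bound that depends on $a$ only through $\omega,a_0,a_1$.
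\item If $[\omega]=\infty$, then there is $a=a(x,y)\in\cA(\omega,\frac12,\frac32)$ such that $\cL^a$ is unbounded from $H^{\phi,2}_p$ to $L_p$ for every $p\in(1,\infty)$. Moreover, there are a Lebesgue null set $E$ and a constant $C_\phi$ such that, from every $(s,x)$, some solution of the martingale problem satisfies
\[
\E\int_s^{s+T}\mathbf 1_E(\mathcal X_t)\dd t\ge T-C_\phi\qquad\text{for all }T>0 .
\]
\end{enumerate}
\end{thm}

Parts (i) and (ii) improve \cite[Theorems 1.11 and 1.16]{CKP}. The profiles $0\le V\le Cj$ allowed there in the boundedness theorem are covered by replacing $a$ with $aV/j$. For $\phi(r)=r^{\alpha/2}$, parts (i) and (ii) and the unboundedness in (iii) are due to Dong, Jung, and Kim \cite{DJK26}, and our proof of (i) follows their Littlewood--Paley argument. The H\"older and Dini cases were treated in \cite{DJK23} and \cite{Ryu}.

The failure of $L_p$ estimates for a continuous coefficient was discovered by Liu \cite{Liu}. Jiang and Xu \cite{JX} disproved Aleksandrov--Bakelman--Pucci estimates for measurable coefficients by concentrating periodic adjoint solutions. Our examples share with theirs the device of placing a separate oscillation at each jump scale. By Example \ref{ex}(ii) and Theorem \ref{thm:sq}(iii), there are well-posed problems with continuous coefficients for which every Krylov-type estimate fails.

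\section{Proof of well-posedness: Theorem \ref{thm:main}(i)}

\subsection{Preliminaries}

For $u\in C_b^2(\R^d)$ and $r>0$, set
\[
\cN_ru(x):=\int_{|y|>r}|u(x+y)-u(x)|j(y)\dd y+\phi(r^{-2})\Bigl(r|\nabla u(x)|+r^2\sup_{B_r(x)}|D^2u|\Bigr).
\]

\begin{lem}\label{lem:scale}
For $r>0$ and admissible $b=b(y)$,
\[
\int_{\R^d}\bigl(1\wedge r^{-2}|y|^2\bigr)j(y)\dd y\le C\phi(r^{-2}),\qquad |\cL^bu(x)|\le C\|b\|_{L_\infty}\cN_ru(x).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:j} and Assumption \ref{asm} in polar coordinates. Replacing $\chi$ by $\mathbf 1_{\{|y|\le r\}}$ changes $\cL^bu(x)$ by the scalar product of $\nabla u(x)$ with $\int y(\chi-\mathbf 1_{\{|y|\le r\}})bj\dd y$. This integral vanishes in the critical regime. It is bounded by $\|b\|_{L_\infty}\int_{|y|\le r}|y|j\dd y$ if $\delta_1<1/2$, and by $\|b\|_{L_\infty}\int_{|y|>r}|y|j\dd y$ if $\delta_0>1/2$. In both cases it is at most $C\|b\|_{L_\infty}r\phi(r^{-2})$. Taylor's formula on $\{|y|\le r\}$ completes the proof.
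\end{proof}

\begin{lem}\label{lem:exist}
Let $a\in\cA(\omega,a_0,a_1)$.
\begin{enumerate}[(i)]
\item Suppose that $\bP^n$ solves the martingale problem from $(s,x)$ for operators $L^n_t$ such that $\sup_{t,z}|L^n_tf(z)-\cL^a_tf(z)|\to0$ for every $f\in C_b^2$. Then a subsequence converges weakly to a solution for $\cL^a$. This applies to $L^n=\cL^{a^n}$ if the $a^n$ are admissible and converge uniformly to $a$.
\item The martingale problem for $\cL^a$ has a solution from every $(s,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a smooth $f$ with $0\le f\le1$, $f=0$ on $B_{1/2}$, and $f=1$ outside $B_1$. Apply Lemma \ref{lem:scale} with $r=R$ and optional stopping to $f(\cdot/R)$. For $R>2|x|$ this gives
\[
\limsup_{n}\bP^n\Bigl(\sup_{s\le t\le s+T}|\mathcal X_t|>R\Bigr)\le Ca_1T\phi(R^{-2}),
\]
which tends to $0$ as $R\to\infty$. Since $\limsup_n\|L^nf\|_{L_\infty}<\infty$ for every $f\in C_b^2$, tightness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK}. The function $\cL^a_tf$ is bounded and continuous in the space variable, so $\int_{t_1}^{t_2}\cL^a_tf(\mathcal X_t)\dd t$ is bounded and continuous on the Skorokhod space. Hence the martingale property passes to the limit at all but countably many times. It extends to all times by right continuity.

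(ii) Put $v_n(t,x):=-\int_{|y|>1/n}\chi y\,aj\dd y$ and $M_n:=n(1+\|v_n\|_{L_\infty}^2)$. The operators
\[
L^n_tf(x):=\int_{|y|>1/n}\bigl(f(x+y)-f(x)\bigr)aj\dd y+M_n\bigl(f(x+v_n/M_n)-f(x)\bigr)
\]
have bounded jump rates, so solutions are obtained by thinning a Poisson clock. By Taylor's formula, (i) applies.
\end{proof}

The main step is uniqueness for the forward equation.

\begin{prop}\label{prop:FP}
There is $\kappa_0=\kappa_0(d,c_0,c_1,\delta_0,\delta_1)>0$ with the following property. Let $a\in\cA(\omega,a_0,a_1)$ with $\Theta(\omega)<\kappa_0a_0^2$. Let $(\mu^\pm_t)_{0\le t\le T}$ be two Borel families of probability measures such that $\mu_0^+=\mu_0^-$ and
\begin{equation}\label{eq:FP}
\int f\dd\mu^\pm_t=\int f\dd\mu^\pm_0+\int_0^t\!\!\int\cL^a_rf\dd\mu_r^\pm\dd r,\qquad f\in C_b^2(\R^d).
\end{equation}
Then $\mu_T^+=\mu_T^-$.
\end{prop}

Dividing $a$ and $\omega$ by $a_1$ and rescaling time leaves $\Theta(\omega)/a_0^2$ unchanged. We therefore assume $a_1=1$ until the proposition is proved.

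\subsubsection*{Organization of the proof}
We attach to $\mu^\pm_t$ a martingale indexed by the scale. Lemma \ref{lem:diss} shows that its increment at scale $2^{-k}$ is dissipated by the equation. Lemmas \ref{lem:energy} and \ref{lem:error} show that this increment is produced only by increments at strictly finer scales. A discrete Gronwall argument then closes the estimate.

\subsection{A martingale indexed by the scale}

Let $\rho$ be the probability density proportional to $\exp(-\sqrt{1+|z|^2})$, and put $\rho_k:=2^{kd}\rho(2^k\cdot)$. For $|\gamma|\le2$ and $|z-z'|\le2^{-k}$,
\begin{equation}\label{eq:rho}
|D^\gamma\rho_k(z')|\le C2^{k|\gamma|}\rho_k(z).
\end{equation}

Fix $t\in[0,T]$. Let $S=\pm1$ be a fair sign, and let $X$ have conditional law $\mu^\pm_t$ given $S=\pm1$. Let $Z_0,Z_1,\dots$ have densities $\rho_0,\rho_1,\dots$, and be independent of each other and of $(S,X)$. Define
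\[
Y_k:=X+\sum_{i\ge k}Z_i,\qquad W_k:=\sum_{i\ge k}|Z_i|,\qquad \cG_k:=\sigma(Y_0,\dots,Y_k).
\]
By Jensen's inequality, $\E\exp(2^{k-1}W_k)\le(\E\exp(|Z_0|/2))^2<\infty$. Hence
\begin{equation}\label{eq:tail}
\bP(W_k>K2^{-k})\le Ce^{-K/2},\qquad K>0 .
\end{equation}

Let $R_k=\rho_k*R_{k+1}$ be the density of $\sum_{i\ge k}Z_i$, and set
\[
m_k:=\tfrac12R_k*(\mu_t^++\mu_t^-),\qquad \sigma_k:=\tfrac12R_k*(\mu_t^+-\mu_t^-),\qquad h_k:=\sigma_k/m_k .
\]
Then $m_k>0$ is the density of $Y_k$, and $|h_k|\le1$. By \eqref{eq:rho}, $h_k\in C_b^2$ with bounds independent of $t$. We have $\cG_k=\sigma(Y_k,Z_0,\dots,Z_{k-1})$, and $(Z_0,\dots,Z_{k-1})$ is independent of $(S,Y_k)$. Therefore
\[
H_k:=h_k(Y_k)=\E[S\mid\cG_k]
\]
is a martingale in $k$. Write $\|\cdot\|_2$ for the norm of $L_2(\bP)$. For $k\ge1$, define the following functions of $t$:
\begin{gather*}
F_k:=\E H_k^2=\int\frac{\sigma_k^2}{m_k}\dd x,\qquad D_k:=\E(H_k-H_{k-1})^2\le1,\\
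\cE_k:=\E\int\bigl(h_k(Y_k+y)-h_k(Y_k)\bigr)^2j(y)\dd y,\qquad A_k:=\|(\cN_{2^{-k}}h_k)(Y_k)\|_2 .
\end{gather*}

\begin{lem}\label{lem:diss}
For $k\ge1$, we have $\lambda_kD_k\le C\cE_k$ and $A_k\le C\bigl(\sqrt{\lambda_k\cE_k}+\lambda_k\sqrt{D_{k+1}}\bigr)$.
\end{lem}

\begin{proof}
The variable $H_{k-1}$ is the best $\cG_{k-1}$-measurable approximation of $H_k$ in $L_2$. Also, $Y_{k-1}=Y_k+Z_{k-1}$ with $Z_{k-1}$ independent of $Y_k$. Hence
\[
D_k\le\E\bigl(h_k(Y_{k-1})-h_k(Y_k)\bigr)^2=\E\int\bigl(h_k(Y_k+y)-h_k(Y_k)\bigr)^2\rho_{k-1}(y)\dd y .
\]
By \eqref{eq:j}, $j(y)\ge C^{-1}\lambda_k2^{kd}(1+2^k|y|)^{-d-2}\ge C^{-1}\lambda_k\rho_{k-1}(y)$. This proves the first estimate.

The integral term in $\cN_{2^{-k}}h_k$ contributes at most $C\sqrt{\lambda_k\cE_k}$ to $A_k$, by the Cauchy--Schwarz inequality and Lemma \ref{lem:scale}. For the other terms, fix $x$ and put
\begin{gather*}
g:=\sigma_k-h_k(x)m_k=\rho_k*\bigl((h_{k+1}-h_k(x))m_{k+1}\bigr),\\
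v(x):=\frac1{m_k(x)}\int\rho_k(x-z)|h_{k+1}(z)-h_k(x)|m_{k+1}(z)\dd z .
\end{gather*}
For $|x'-x|\le2^{-k}$ and $|\gamma|\le2$, \eqref{eq:rho} gives
\[
|D^\gamma g(x')|\le C2^{k|\gamma|}m_k(x)v(x),\qquad |D^\gamma(1/m_k)(x')|\le C2^{k|\gamma|}/m_k(x).
\]
Since $h_k-h_k(x)=g/m_k$, we obtain $|D^\gamma h_k(x')|\le C2^{k|\gamma|}v(x)$ for $|\gamma|=1,2$. Finally, $v(Y_k)=\E[\,|H_{k+1}-H_k|\mid Y_k]$, so $\|v(Y_k)\|_2^2\le D_{k+1}$. The lemma is proved.
\end{proof}

\subsection{Production and dissipation}

Let $\cL[z]$ be the translation-invariant operator with coefficient $a(t,z,\cdot)$, and set
\[
I_k:=\E\bigl[(S-H_k)\,(\cL[X]h_k)(Y_k)\bigr].
\]

\begin{lem}\label{lem:energy}
For $k\ge1$, we have $F_k(T)+a_0\int_0^T\cE_k\dd t\le2\int_0^TI_k\dd t$.
\end{lem}

\begin{proof}
Apply \eqref{eq:FP} to $f=R_k(x-\cdot)$. It follows that $m_k$ and $\sigma_k$ are Lipschitz in $t$ for each $x$. Since $R_k\in W^2_1(\R^d)$, their time derivatives are bounded in $L_1(\mathrm dx)$. By Fubini's theorem and translation invariance of $\cL[z]$, for $g\in C_b^2$,
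\[
\int g\,\partial_tm_k\dd x=\E\bigl[(\cL[X]g)(Y_k)\bigr],\qquad \int g\,\partial_t\sigma_k\dd x=\E\bigl[S\,(\cL[X]g)(Y_k)\bigr].
\]
We have $\partial_t(\sigma_k^2/m_k)=2h_k\partial_t\sigma_k-h_k^2\partial_tm_k$ and $F_k(0)=0$. Thus
\[
F_k(T)=\int_0^T\E\bigl[2S\,(\cL[X]h_k)(Y_k)-(\cL[X]h_k^2)(Y_k)\bigr]\dd t .
\]
It remains to use $a\ge a_0$ in the identity
\[
\cL[z]h^2(x)=2h(x)\cL[z]h(x)+\int\bigl(h(x+y)-h(x)\bigr)^2a(t,z,y)j(y)\dd y.\qedhere
\]
\end{proof}

Now fix $r\in(0,1)$ with $\eps:=\omega(r)\le1/2$. Let $K:=8\log(1/\eps)$, and let $N$ be the least integer with $K2^{-N}\le r$. Put
\[
\omega_k:=\begin{cases}1\wedge\omega(K2^{-k}),&0\le k<N,\\ \eps,&k\ge N,\end{cases}
\qquad U_k:=\eps+\sum_{k<i\le N}\omega_{i-1}D_i .
\]
Both sequences are nonincreasing, and $\eps\le\omega_k\le1$. Moreover, $|a(t,x,y)-a(t,x',y)|\le\omega_k$ whenever $|x-x'|\le K2^{-k}$.

\begin{lem}\label{lem:error}
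For $k\ge1$, we have $|I_k|\le CA_k\sqrt{\omega_kU_k}$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We split the finer scales according to the size of the modulus.

Set $n_0:=k$. As long as $n_l<N$, let $n_{l+1}$ be the least $n>n_l$ such that $\omega_n\le\omega_{n_l}/2$ or $n=N$. This stops at $n_M=N\vee k$, with $M\le1+\log_2(1/\eps)$. Put $n_{M+1}:=\infty$, $Y_\infty:=X$, and $H_\infty:=S$. For $0\le l\le M$, the function
\[
b_l:=a(t,Y_{n_{l+1}},\cdot)-a(t,Y_{n_l},\cdot)
\]
is admissible. It is bounded by $\omega_{n_l}+\mathbf 1_{\{W_{n_l}>K2^{-n_l}\}}$.

We have $\cL[X]=\cL[Y_k]+\sum_{l=0}^M\cL^{b_l}$. The operator $\cL[Y_k]$ does not contribute to $I_k$, because $\E[S-H_k\mid Y_k]=0$. For $l<M$, the variable $(\cL^{b_l}h_k)(Y_k)$ is $\cG_{n_{l+1}}$-measurable. Therefore
\[
I_k=\sum_{l=0}^M\E\bigl[(H_{n_{l+1}}-H_k)(\cL^{b_l}h_k)(Y_k)\bigr].
\]
Now use Lemma \ref{lem:scale}, \eqref{eq:tail}, the bound $|H_{n_{l+1}}-H_k|\le2$, and orthogonality of martingale increments. Since $\omega_{n_M}=\eps$, we get
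\[
|I_k|\le CA_k\bigl(Q+\eps+(M+1)e^{-K/4}\bigr),\qquad Q:=\sum_{l<M}\omega_{n_l}\Bigl(\sum_{k<i\le n_{l+1}}D_i\Bigr)^{1/2}.
\]
Here $(M+1)e^{-K/4}=(M+1)\eps^2\le C\eps$, and $\eps\le\sqrt{\omega_kU_k}$.

\textbf{Step 2.} We estimate $Q$.

For $l<M$, each $\omega_{n_l}$ is at most half of the preceding one. In particular, $\sum_{l<M}\omega_{n_l}\le2\omega_k$. Given $k<i\le N$, the first $l$ with $n_{l+1}\ge i$ satisfies $n_l\le i-1<n_{l+1}$, so that $\omega_{n_l}\le2\omega_{i-1}$. By the Cauchy--Schwarz inequality,
\[
Q^2\le2\omega_k\sum_{k<i\le N}D_i\sum_{l<M:\ n_{l+1}\ge i}\omega_{n_l}\le8\omega_k\sum_{k<i\le N}\omega_{i-1}D_i\le8\omega_kU_k .
\]
The lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}

\begin{proof}[Proof of Proposition \ref{prop:FP}]
Put $d_k:=\int_0^TD_k\dd t\le T$ and $u_k:=\int_0^TU_k\dd t$. By Lemma \ref{lem:diss}, there is $c>0$ with $\cE_k\ge2c\lambda_kD_k$. Lemmas \ref{lem:diss} and \ref{lem:error} and Young's inequality give
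\[
2|I_k|\le\frac{a_0}2\cE_k+\frac{ca_0}2\lambda_kD_{k+1}+\frac C{a_0}\lambda_k\omega_kU_k .
\]
Inserting this in Lemma \ref{lem:energy}, we find
\begin{equation}\label{eq:rec}
F_k(T)+ca_0\lambda_kd_k\le\frac{ca_0}2\lambda_kd_{k+1}+\frac C{a_0}\lambda_k\omega_ku_k,\qquad k\ge1 .
\end{equation}
Thus $d_k\le\frac12d_{k+1}+Ca_0^{-2}\omega_ku_k$. The sequence $d_k$ is bounded and $\omega_ku_k$ is nonincreasing, so iteration yields
\[
d_k\le C_1a_0^{-2}\omega_ku_k,\qquad C_1=C_1(d,c_0,c_1,\delta_0,\delta_1).
\]
Consequently, for $1\le k\le N$,
\[
u_{k-1}=u_k+\omega_{k-1}d_k\le\bigl(1+C_1a_0^{-2}\omega_{k-1}^2\bigr)u_k,\qquad u_N=T\eps .
\]
Returning to \eqref{eq:rec}, we obtain, for every $k\ge1$,
\[
F_k(T)\le\frac C{a_0}\lambda_ku_0\le\frac C{a_0}\lambda_kT\eps\exp\Bigl(\frac{C_1}{a_0^2}\sum_{i=0}^{N-1}\omega_i^2\Bigr).
\]

At most $2+\log_2K$ indices $i\ge0$ satisfy $K2^{-i}>1/2$. For the other $i<N$, the intervals $(K2^{-i},K2^{1-i})$ are disjoint subsets of $(r,1)$. Hence
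\[
\sum_{i=0}^{N-1}\omega_i^2\le2+\log_2K+\frac1{\log2}\int_r^1\omega(s)^2\frac{\mathrm ds}s .
\]
With $\kappa_0:=(\log2)/C_1$, we arrive at
\[
F_k(T)\le C'\,\omega(r)\Bigl(\log\frac1{\omega(r)}\Bigr)^{1/(\kappa_0a_0^2)}\exp\Bigl(\frac1{\kappa_0a_0^2}\int_r^1\omega(s)^2\frac{\mathrm ds}s\Bigr),
\]
where neither $C'$ nor $F_k(T)$ depends on $r$.

If $\Theta(\omega)<\kappa_0a_0^2$, there are $\vartheta<1$ and a sequence $r\downarrow0$ along which the exponential is at most $\omega(r)^{-\vartheta}$. Therefore $F_k(T)=0$, that is, $R_k*\mu_T^+=R_k*\mu_T^-$ for every $k\ge1$. Letting $k\to\infty$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Existence is Lemma \ref{lem:exist}(ii). Let $\bP^\pm$ be two solutions from $(s,x)$. Suppose that they give the same law to $(\mathcal X_{t_1},\dots,\mathcal X_{t_n})$, where $s=t_1<\dots<t_n$; this holds for $n=1$. Let $G>0$ be a bounded Borel function of these variables. For $t\ge t_n$, the laws of $\mathcal X_t$ under $G\dd\bP^\pm/\E^\pm G$ solve \eqref{eq:FP}, started at time $t_n$ from the same measure. They coincide by Proposition \ref{prop:FP}. By induction all finite-dimensional distributions agree, so $\bP^+=\bP^-$.

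The strong Markov property is the standard consequence of well-posedness from all initial points; see \cite[Theorem 1.2]{S75} and \cite[Section 4.4]{EK}, applied to $(t,\mathcal X_t)$.
\end{proof}

\section{Proof of nonuniqueness: Theorem \ref{thm:main}(ii)}

\subsection{Coefficients with explicit invariant densities}

Let $N_k:=5^k$ for $k\ge1$. Fix a real $\zeta\in C_c^\infty((\frac12,\frac32))$ with $\zeta=1$ on $[\frac34,\frac54]$. Let $\Pi_k$ be the Fourier multiplier $\zeta(|\xi|/N_k)$, and let $\Psi_k$ be the convolution kernel of $-\Pi_k\phi(\Delta)$. Then $\Psi_k$ is a real radial Schwartz function with integral zero.

By \eqref{eq:j} and scaling, $|\Psi_k(y)|\le C\phi(N_k^2)N_k^d(1+N_k|y|)^{-d-3}$. Concavity of $\phi$ gives $\phi(N_k^2)\le(1\vee N_k|y|)^2\phi(|y|^{-2})$. Hence, for some $C_0=C_0(d,c_0,c_1,\delta_0,\delta_1)\ge1$,
\begin{equation}\label{eq:Psi}
\frac{|\Psi_k(y)|}{j(y)}\le C\min\bigl\{N_k|y|,(N_k|y|)^{-1}\bigr\},\qquad \sum_{k\ge1}\frac{|\Psi_k(y)|}{j(y)}\le C_0 .
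\end{equation}
For a uniformly bounded sequence of real functions $\theta=(\theta_k(x))_{k\ge1}$, define
\[
a_\theta(x,y):=1+\sum_{k\ge1}\theta_k(x)\frac{\Psi_k(y)}{j(y)},\qquad a_\theta(x,0):=1 .
\]
This coefficient is radial in $y$, hence admissible, and
\begin{equation}\label{eq:Ltheta}
\cL^{a_\theta}u=\phi(\Delta)u-\sum_{k\ge1}\theta_k\,\Pi_k\phi(\Delta)u .
\end{equation}

Below, a \emph{trigonometric polynomial} is a real $2\pi$-periodic one in the variable $x_1$, viewed as a function on $\R^d$. We write $\langle\cdot\rangle$ for the mean over a period, and $e_k(x):=\cos(N_kx_1)$. A function is \emph{multi-affine} if it is affine in each variable separately.

\begin{lem}\label{lem:riesz}
Let $\beta_1,\dots,\beta_n\in[-1,1]$ and $P:=\prod_{k\le n}(1+\beta_ke_k)$. Suppose that $\theta_k=0$ for $k>n$, and that for $k\le n$,
\[
\theta_k=e_k\,G_k(e_{k+1},\dots,e_n),\qquad G_k(\beta_{k+1}/2,\dots,\beta_n/2)=\beta_k,
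\]
with $G_k$ multi-affine. Suppose also that $a_\theta\ge1/2$. Then every solution of the martingale problem for $\cL^{a_\theta}$ from $(s,x)$ satisfies
\begin{equation}\label{eq:erg}
\Bigl|\E\int_s^{s+T}f(\mathcal X_t)\dd t-T\langle fP\rangle\Bigr|\le C_\phi\osc f
\end{equation}
for all $T>0$ and all trigonometric polynomials $f$. The constant $C_\phi$ depends only on $d$ and $\phi$.
\end{lem}

\begin{proof}
Write $\cL:=\cL^{a_\theta}$.

\textbf{Step 1.} We show that $\langle P\cL u\rangle=0$ for every trigonometric polynomial $u$.

A relation $\sum_i\nu_iN_i=0$ with integers $|\nu_i|\le2$ forces all $\nu_i=0$. Hence $\langle\prod_ip_i(e_i)\rangle=\prod_i\langle p_i(e_i)\rangle$ for polynomials $p_i$ of degree at most two. In particular, $\langle P\rangle=1$. Since $\langle e_i(1+\beta_ie_i)\rangle=\beta_i/2$, the function
\[
q_k:=G_k(e_{k+1},\dots,e_n)\prod_{k<i\le n}(1+\beta_ie_i)
\]
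has mean $G_k(\beta_{k+1}/2,\dots,\beta_n/2)=\beta_k$. Its frequencies are multiples of $5N_k$.

Let $P_k:=\prod_{i\le k}(1+\beta_ie_i)$, so that $P_{k-1}$ has degree at most $N_k/4$. Then
\[
\theta_kP=q_k\bigl(e_kP_{k-1}+\beta_ke_k^2P_{k-1}\bigr).
\]
The absolute values of the frequencies of $e_kP_{k-1}$ lie in $[\frac34,\frac54]N_k$. Those of $e_k^2P_{k-1}$ lie in $[0,\frac14]N_k\cup[\frac74,\frac94]N_k$. The nonconstant part of $q_k$ produces only frequencies of size at least $\frac{11}4N_k$. Therefore
\[
\Pi_k(\theta_kP)=\beta_ke_kP_{k-1}=P_k-P_{k-1}.
\]
Summing over $k$ gives $P-\sum_k\Pi_k(\theta_kP)=1$. By \eqref{eq:Ltheta}, $\langle P\cL u\rangle=\langle\phi(\Delta)u\rangle=0$.

\textbf{Step 2.} We solve a Poisson equation.

Let $\kappa:=\frac12(2\pi)^d\inf_{[-\pi,\pi]^d\setminus\{0\}}j>0$. At a maximum point of a trigonometric polynomial $u$, we keep only the jumps in $[-\pi,\pi]^d$ and get $\cL u\le\kappa(\langle u\rangle-\max u)$. Similarly, $\cL u\ge\kappa(\langle u\rangle-\min u)$ at a minimum point. Hence
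\begin{equation}\label{eq:osc}
\kappa\osc u\le\osc\cL u .
\end{equation}
(The same oscillation bound is used in \cite{JX}.)

Let $V$ be the space of trigonometric polynomials of degree at most $D$. If $D$ is large, then $f\in V$, and $\cL V\subset V$ by \eqref{eq:Ltheta}. By \eqref{eq:osc}, the kernel of $\cL$ on $V$ consists of the constants. By Step 1 and a dimension count, $\cL V=\{g\in V:\langle gP\rangle=0\}$. So there is $u\in V$ with $\cL u=f-\langle fP\rangle$, and $\osc u\le\kappa^{-1}\osc f$. The martingale property for $u$ gives \eqref{eq:erg} with $C_\phi=1/\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}

\begin{proof}
Fix an integer $A\ge64C_0$ and put $\kappa_1:=5A^2$. Assume that $\Theta(\omega)>\kappa_1$, and choose an integer $l_0\ge1$ with $2^{-l_0}\le\eta$.

\textbf{Step 1.} We arrange the scales into blocks.

The sets $J_l:=\{k\ge1:2^{-l-1}<\omega(5^{-k})\le2^{-l}\}$ are finite intervals of integers, and they move to the right as $l$ increases. For each $l\ge l_0$, choose in $J_l$ exactly $\lfloor A^{-2}4^{-l}|J_l|\rfloor$ disjoint intervals of $A^24^l$ integers each. List all of them from left to right as $\Lambda_1,\Lambda_2,\dots$, and define $l_m$ by $\Lambda_m\subset J_{l_m}$.

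For large $L$, let $r_L$ be the largest number with $\omega(r_L)=2^{-L-1}$. Then $r_L\to0$, and for large $L$,
\[
5A^2(L+1)\log2\le\int_{r_L}^1\omega(s)^2\frac{\mathrm ds}s\le C(\omega,l_0)+(\log5)\sum_{l=l_0}^L4^{-l}|J_l| .
\]
Since $5\log2>2\log5$, the last sum is at least $2A^2L$ for large $L$. Thus at least $2L-L=L$ blocks have $l_m\le L$. It follows that there are infinitely many blocks and that $l_m\le m$ for large $m$. Choose $m_0\ge0$ such that $l_m\le m+m_0$ for all $m$, and set
\[
b_m:=A^{-1}2^{-m-m_0},\qquad z_m:=b_m|\Lambda_m|^{1/2}=2^{l_m-m-m_0}\le1 .
\]

\textbf{Step 2.} We define the coefficient.

In place of the majority rule used for $g$-measures, we use the classical complex Riesz product
\[
g_m\bigl((t_i)_{i\in\Lambda_m}\bigr):=\operatorname{Im}\prod_{i\in\Lambda_m}\bigl(1+\sqrt{-1}\,t_i|\Lambda_m|^{-1/2}\bigr).
\]
This function is odd and multi-affine. On $[-1,1]^{\Lambda_m}$, it and its first partial derivatives are bounded by $\sqrt e<2$. Moreover,
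\[
\gamma_m:=g_m(b_m/2,\dots,b_m/2)\ge\sin\Bigl(|\Lambda_m|\arctan\frac{z_m}{2|\Lambda_m|}\Bigr)\ge\frac{z_m}4,
\]
because the argument of the sine lies in $[0.45z_m,0.5z_m]$. Put $\eps_m:=b_m/\gamma_{m+1}$ and $N_m^*:=5^{\max\Lambda_{m+1}}$. Since $b_m=2b_{m+1}$,
\begin{equation}\label{eq:epsm}
0<\eps_m\le\frac8{|\Lambda_{m+1}|^{1/2}}=\frac8A2^{-l_{m+1}}\le\frac{16}A\omega(1/N_m^*).
\end{equation}
Define
\[
\theta_k:=\eps_m\,e_k\,g_{m+1}\bigl((e_i)_{i\in\Lambda_{m+1}}\bigr)\qquad\text{for }k\in\Lambda_m .
\]
Let $\theta_k:=0$ if $k$ lies in no block, and let $a:=a_\theta$.

For $k\in\Lambda_m$, we have $|\theta_k|\le2\eps_m$ and $|\nabla\theta_k|\le2\eps_m\sum_{i\le\max\Lambda_{m+1}}N_i\le3\eps_mN_m^*$. By \eqref{eq:epsm} and the concavity of $\omega$,
\[
|\theta_k(x)-\theta_k(x')|\le4\eps_m\min\{1,N_m^*|x-x'|\}\le\frac{64}A\omega(|x-x'|).
\]
By \eqref{eq:Psi}, $a$ has modulus $\omega$, and $|a-1|\le16C_0A^{-1}2^{-l_0}\le\eta$. Each term $\theta_k\Psi_k/j$ is uniformly continuous in $(x,y)$, by the first bound in \eqref{eq:Psi}. The series converges uniformly because $\eps_m\to0$. Hence $a$ is uniformly continuous.

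\textbf{Step 3.} We approximate $a$ in two ways.

For $n\ge2$, define
\[
\theta_k^{n,\pm}:=\begin{cases}\theta_k,&k\in\Lambda_1\cup\dots\cup\Lambda_{n-1},\\ \pm b_ne_k,&k\in\Lambda_n,\\ 0,&\text{otherwise},\end{cases}
\]
and let $a^{n,\pm}$ be the corresponding coefficients. They are Lipschitz in $x$. Since $b_n\le A^{-1}2^{-l_n}$, they satisfy $|a^{n,\pm}-1|\le\eta$. By \eqref{eq:Psi}, both sequences converge uniformly to $a$.

Take $\beta_k:=\pm b_m$ for $k\in\Lambda_m$, $m\le n$, and $\beta_k:=0$ otherwise. The hypotheses of Lemma \ref{lem:riesz} then hold, with $\max\Lambda_n$ in place of $n$. Indeed, they are immediate for $k\in\Lambda_n$ and for $k$ outside the blocks. For $k\in\Lambda_m$ with $m<n$, oddness gives
\[
\eps_mg_{m+1}(\pm b_{m+1}/2,\dots,\pm b_{m+1}/2)=\pm\eps_m\gamma_{m+1}=\pm b_m .
\]

Fix $(s,x)$ and $k_*\in\Lambda_1$. By Lemma \ref{lem:exist}, there are solutions for $\cL^{a^{n,\pm}}$ from $(s,x)$, and subsequences of them converge to solutions $\bP^\pm$ for $\cL^a$. The associated products satisfy $\langle e_{k_*}P\rangle=\pm b_1/2$ for every $n$. Passing to the limit in \eqref{eq:erg} gives
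\[
\Bigl|\E^\pm\int_s^{s+T}e_{k_*}(\mathcal X_t)\dd t\mp\frac{Tb_1}2\Bigr|\le2C_\phi,\qquad T>0 .
\]
Taking $T>4C_\phi/b_1$ shows that $\bP^+\ne\bP^-$. The theorem is proved.
\end{proof}

\section{Proof of the weighted estimates: Theorem \ref{thm:sq}}

Let $1=\sum_{k\ge0}\Delta_k$ be a Littlewood--Paley decomposition. The symbol of $\Delta_k$ is supported in $\{|\xi|\le2\}$ for $k=0$, and in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$. Write $\|\cdot\|$ for the norm of $L_p(w_1)$, and $\mathbb M$ for the Hardy--Littlewood maximal operator.

The weighted Mikhlin and Littlewood--Paley theorems \cite{Kurtz} apply by \eqref{eq:j}. Together with the weighted Fefferman--Stein inequality \cite{AJ}, they give
\begin{equation}\label{eq:LP}
\Bigl\|\Bigl(\sum_{k\ge0}(\lambda_k\mathbb M\Delta_ku)^2\Bigr)^{1/2}\Bigr\|\le C\|u\|_{H^{\phi,2}_p(w_1)},\qquad
\Bigl\|\sum_{k\ge1}v_k\Bigr\|\le C\Bigl\|\Bigl(\sum_{k\ge1}|v_k|^2\Bigr)^{1/2}\Bigr\|,
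\end{equation}
whenever $v_k$ has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$.

\begin{proof}[Proof of Theorem \ref{thm:sq}(i)]
It suffices to treat $u\in\mathcal S(\R^d)$. Take $\Phi\in\mathcal S(\R^d)$ with $\widehat\Phi=1$ on $B_2$, and put $\Phi_k:=2^{kd}\Phi(2^k\cdot)$. By \eqref{eq:j} and Assumption \ref{asm}, both $j\mathbf 1_{\{|y|>2^{-k}\}}$ and $\cN_{2^{-k}}\Phi_k$ are bounded by $C\lambda_k2^{kd}(1+2^k|\cdot|)^{-d-2\delta_0}$. Since $\Delta_ku=\Phi_k*\Delta_ku$, Lemma \ref{lem:scale} gives
\begin{equation}\label{eq:piece}
|\cL^b\Delta_ku(x)|\le C\|b\|_{L_\infty}\lambda_k\mathbb M\Delta_ku(x)
\end{equation}
for admissible $b=b(y)$. Freezing $x$ shows that \eqref{eq:piece} also holds for admissible $b=b(x,y)$.

Take $\psi\in\mathcal S(\R^d)$ with $\int\psi=1$ and spectrum in $B_{1/4}$. Let $a^k$ be the convolution of $a$ in $x$ with $2^{kd}\psi(2^k\cdot)$. Then $a^k$ is admissible and $|a^k|\le C\|a\|_{L_\infty}$. By concavity of $\omega$, we also have $|a-a^k|\le C\omega(2^{-k})$. Write
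\[
\cL^au=\cL^a\Delta_0u+\sum_{k\ge1}\cL^{a^k}\Delta_ku+\sum_{k\ge1}\cL^{a-a^k}\Delta_ku .
\]
For $k\ge1$, the spectrum of $\cL^{a^k}\Delta_ku$ lies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. By \eqref{eq:LP} and \eqref{eq:piece}, the first two terms have norm at most $C\|a\|_{L_\infty}\|u\|_{H^{\phi,2}_p(w_1)}$. By \eqref{eq:piece} and the Cauchy--Schwarz inequality, the third is pointwise at most $C[\omega](\sum_k(\lambda_k\mathbb M\Delta_ku)^2)^{1/2}$. Applying \eqref{eq:LP} again completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sq}(ii)]
We use the following case of \cite[Theorem 1.16]{CKP}. If $\phi(1)=1$ and $b$ is admissible, Lipschitz in $x$, and satisfies $a_0\le b\le a_1$, then $\partial_t-\cL^b_t:\mathbb H(1)\to\mathbb L(1)$ is an isomorphism. The norm of its inverse is bounded in terms of $d,c_0,c_1,\delta_0,\delta_1,p,q,a_0,a_1$, the Muckenhoupt constants, and the Lipschitz constant.

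\textbf{Step 1.} We treat short time intervals.

Let $\eps\in(0,1)$, $\tau:=1/\phi(\eps^{-2})$, and $s\ge0$. The substitution $\tilde u(t,x)=u(s+\tau t,\eps x)$ turns the equation on $(s,s+\tau)$ into one on $(0,1)$, with
\[
\tilde\phi:=\tau\phi(\eps^{-2}\cdot),\qquad \tilde a(t,x,y):=a(s+\tau t,\eps x,\eps y).
\]
We have $\tilde\phi(1)=1$. The scaling constants, the Muckenhoupt constants, and admissibility are preserved.

Let $b$ be the convolution of $\tilde a$ in $x$ with a fixed smooth probability density supported in $B_1$. The quoted result applies to $b$, uniformly in $\eps$ and $s$. The difference $\tilde a-b$ is bounded by $\omega(\eps)$ and has modulus $2\omega(\eps\,\cdot)$. By (i), the norm of $\cL^{\tilde a-b}:\mathbb H(1)\to\mathbb L(1)$ is at most
\[
C\Bigl(\omega(\eps)+\Bigl(\int_0^\eps\omega(r)^2\frac{\mathrm dr}r\Bigr)^{1/2}\Bigr).
\]
Fix $\eps$ so small that a Neumann series applies. Scaling back gives unique solvability on every interval $(s,s+\tau)$, with a uniform estimate.

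\textbf{Step 2.} We continue the solution in time.

Extend $f\in\mathbb L(T)$ by zero, and suppose that $f=0$ on $(0,s)$. Let $v$ be the solution on $(s,s+\tau)$, extended by zero to $t<s$. Take a smooth cutoff $\varphi(t)$ equal to $1$ for $t\le s+\tau/2$ and to $0$ for $t\ge s+3\tau/4$. Then $f-(\partial_t-\cL^a_t)(\varphi v)$ vanishes on $(0,s+\tau/2)$, and its norm is at most $C\|f\|_{\mathbb L(T)}$. Starting from $s=0$, finitely many such steps give a solution on $(0,T)$ with the desired bound. Uniqueness follows from Step 1 on successive intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sq}(iii)]
Put
\[
\beta_k:=\frac{\omega(5^{-k})}{2C_0(1+\omega(1))},\qquad \theta_k:=\beta_ke_k,\qquad a:=a_\theta .
\]
By \eqref{eq:Psi} and concavity, $a\in\cA(\omega,\frac12,\frac32)$. Since $[\omega]=\infty$, we have $S_n:=\sum_{k\le n}\beta_k^2\to\infty$.

Let $\psi\ne0$ be a real Schwartz function with spectrum in $B_1$. Define $u_n\in\mathcal S(\R^d)$ by $\phi(\Delta)u_n=\psi\sum_{k\le n}\beta_ke_k$. The spectra of these terms lie in lacunary annuli away from the origin. Hence the multiplier theorem and the second bound in \eqref{eq:LP} give $\|u_n\|_{H^{\phi,2}_p}\le C(p,\phi,\psi)S_n^{1/2}$. On the other hand, by \eqref{eq:Ltheta},
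\[
\cL^au_n=\psi\sum_{k\le n}(\beta_ke_k-\beta_k^2e_k^2),\qquad \int\psi\,\cL^au_n\dd x=-\frac{S_n}2\int\psi^2\dd x .
\]
Therefore $\cL^a$ is unbounded.

The products $\prod_{k\le n}(1+\beta_ke_k)$ converge weakly to a probability measure $\mu$ on the circle. It is singular because $\sum_k\beta_k^2=\infty$; see \cite[Chapter V, Section 7]{Zyg}. Apply Lemma \ref{lem:riesz} with $G_k\equiv\beta_k$ to the truncations of $\theta$, and pass to the limit by Lemma \ref{lem:exist}. We obtain a solution for $\cL^a$ that satisfies \eqref{eq:erg} with $\int f\dd\mu$ in place of $\langle fP\rangle$. This is a bound in total variation, so it extends to bounded Borel periodic functions of $x_1$. It remains to take for $f$ the indicator of a null set carrying $\mu$. The theorem is proved.
\end{proof}

\begin{rem}
If $[\omega]<\infty$, the weighted Krylov-type estimate \cite[Theorem 1.20(iii)]{CKP} holds for every $a\in\cA(\omega)$, with the same exponents and normalization. Indeed, for coefficients that are smooth in $x$, it is shown in \cite[Section 5.3]{CKP} that $\E\int_s^Tf(t,\mathcal X_t)\dd t$ is the value at $(s,x)$ of the solution of the backward equation. That value is bounded by the Sobolev norm of the solution, through an embedding that does not involve the coefficient. For the mollifications of $a$, this norm is bounded uniformly by Theorem \ref{thm:sq}(ii). Lemma \ref{lem:exist} and Theorem \ref{thm:main}(i) allow us to pass to the limit. By Theorem \ref{thm:sq}(iii), the condition $[\omega]<\infty$ is also necessary for this estimate.
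\end{rem}

\begin{thebibliography}{99}

\bibitem{AJ} K. F. Andersen and R. T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. \textbf{69} (1980/81), 19--31.

\bibitem{BT} R. F. Bass and H. Tang, \emph{The martingale problem for a class of stable-like processes}, Stochastic Process. Appl. \textbf{119} (2009), 1144--1167.

\bibitem{BHS} N. Berger, C. Hoffman, and V. Sidoravicius, \emph{Non-uniqueness for specifications in $\ell^{2+\epsilon}$}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1342--1352.

\bibitem{BRS} V. I. Bogachev, M. R\"ockner, and S. V. Shaposhnikov, \emph{Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations}, J. Funct. Anal. \textbf{271} (2016), 1262--1300.

\bibitem{BK} M. Bramson and S. Kalikow, \emph{Nonuniqueness in $g$-functions}, Israel J. Math. \textbf{84} (1993), 153--160.

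\bibitem{CKP} J.-H. Choi, J. Kang, and D. Park, \emph{Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem}, arXiv:2611.29391.

\bibitem{DJK23} H. Dong, P. Jung, and D. Kim, \emph{Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2111.04029.

\bibitem{DJK26} H. Dong, P. Jung, and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Hulse} P. Hulse, \emph{Some comments on `Unique Bernoulli $g$-measures'}, arXiv:1912.03244.

\bibitem{JX} Y. Jiang and L. Xu, \emph{A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator}, arXiv:2610.16162.

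\bibitem{Jin} P. Jin, \emph{Uniqueness in law for stable-like processes of variable order}, arXiv:1802.01151.

\bibitem{JO} A. Johansson and A. \"Oberg, \emph{Square summability of variations of $g$-functions and uniqueness of $g$-measures}, Math. Res. Lett. \textbf{10} (2003), 587--601.

\bibitem{JOP} A. Johansson, A. \"Oberg, and M. Pollicott, \emph{Unique Bernoulli $g$-measures}, J. Eur. Math. Soc. \textbf{14} (2012), 1599--1615.

\bibitem{Kurtz} D. S. Kurtz, \emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{259} (1980), 235--254.

\bibitem{Liu} C. Liu, preprint (2026), as described in the introduction of \cite{DJK26}.

\bibitem{MP14} R. Mikulevi\v cius and H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem}, J. Differential Equations \textbf{256} (2014), 1581--1626.

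\bibitem{Ryu} J. Ryu, \emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels}, arXiv:2611.20875.

\bibitem{S75} D. W. Stroock, \emph{Diffusion processes associated with L\'evy generators}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 209--244.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
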